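# Relativistic and Interacting Higgs Carpets in a Supersolid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A wave packet of amplitude (Higgs) excitations in a toroidal dipolar supersolid revives periodically, and its revival time has been proposed as a measure of the Higgs mass. That proposal assumes free quasiparticles with a quadratic dispersion. Here we derive the carpet analytically from the three-dimensional extended Gross–Pitaevskii equation and lift both assumptions. Near a continuous transition we obtain the full Higgs dispersion and a mass–energy relation $\hbar\Omega_0=M_{\rm H}c_*^2$, with $c_*$ fixed by the roton curvature, the speed of sound and the jump in compressibility. Four carpet frequencies then give the mass even where the Talbot revival is absent. We show that Higgs particles attract each other, with a strength set by the superfluid fraction and measurable from a revival time. We also find a threshold below which a packet is stable against the emission of phonon pairs.

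---

An order parameter that breaks a continuous symmetry can fluctuate in phase and in magnitude, giving massless Goldstone modes and a massive Higgs mode [1]. In dipolar supersolids [2], the density modulation supports a Higgs branch alongside two sound branches [3–5]. A toroidal trap keeps these branches well separated [6].

Mukherjee *et al.* [7] showed numerically that a Higgs wave packet on a ring of radius $r_0$ weaves a quantum carpet. The packet revives at the Talbot time $T_{\rm B}=4\pi M_{\rm H}r_0^2/\hbar$, which measures the effective mass $M_{\rm H}$. Their method requires a quadratic dispersion, so it fails as the transition is approached. The mass itself was obtained numerically, and interactions between Higgs particles were left open.

Related work has treated the sound branches by hydrodynamics [8] and the Higgs mode under rotation [9]. Landau theories of roton condensation are well established [10], as is the coupling of an order parameter to a compressible medium [11]. Revivals have been studied for relativistic particles [12] and for interacting matter waves [13], and Higgs self-interactions for gauge theories and superconductors [14]. To our knowledge, none of these works gives the Higgs mass or the Higgs–Higgs coupling of a supersolid in closed form.

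In this Letter, we derive both quantities and show how a carpet measures them. We also determine when the carpet is stable against decay into phonons. The results follow from systematic expansions of the mean-field equations, which are given in the Supplementary Material.

*Theoretical framework*—We consider $N$ atoms of mass $M$ in a torus without circulation, described by the extended Gross–Pitaevskii equation (eGPE) as in Ref. [7]. We write $x=r_0\theta$, $L=2\pi r_0$ and $\bar n=N/L$. The lowest band of the unmodulated state has the limits

$$
\omega_u^2\simeq c_s^2k^2\quad(k\to0),\qquad \omega_u^2\simeq-\alpha+c_r^2(k-k_r)^2\quad(k\to k_r). \tag{1}
$$

Here $c_s$ is the speed of sound and $c_r$ measures the roton curvature. The parameter $\alpha\propto a_c-a_s$ changes sign at the critical scattering length $a_c$. A supersolid with $n_{\rm d}$ sites has wave number $Q=n_{\rm d}/r_0$. In the ground state, the mismatch $\Delta=Q-k_r$ obeys $|\Delta|\le1/2r_0$.

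Let $A(x,t)$ be the complex envelope of the density modulation, and $w(x,t)$ the rescaled displacement of the fluid. To leading order in the density contrast $\epsilon$, the eGPE reduces to the Lagrangian density

$$
\mathcal L=|\partial_tA|^2-c_r^2|(\partial_x+i\Delta)A|^2+\alpha|A|^2-u|A|^4+\tfrac12\left[(\partial_tw)^2-c_s^2(\partial_xw)^2\right]+\lambda|A|^2\partial_xw, \tag{2}
$$

with $\lambda=-\sqrt{\bar n/M}\,\partial\alpha/\partial\bar n$. No ansatz for the transverse profile is needed. The coupling to sound enters through a single number,

$$
G=\frac{\lambda^2}{2uc_s^2}=1-\frac{\kappa_{\rm SF}}{\kappa_{\rm SS}}, \tag{3}
$$

where $\kappa_{\rm SF}$ and $\kappa_{\rm SS}$ are the compressibilities on the two sides of the transition. We assume a continuous transition, for which $u>0$ and $G<1$.

*Higgs dispersion and the Talbot time*—The Higgs gap is given by $\Omega_0^2=2(\alpha-c_r^2\Delta^2)$. With $k=q/r_0$ for integer $q$, the three low-lying branches are the roots of

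$$
\Omega^2=\Omega_0^2+c_r^2k^2+\Omega_0^2k^2\left[\frac{\eta\,c_r^2}{\Omega^2-c_r^2k^2}+\frac{G\,c_s^2}{\Omega^2-c_s^2k^2}\right], \tag{4}
$$

where $\eta=4c_r^2\Delta^2/\Omega_0^2$. The Higgs branch is relativistic, with corrections from its mixing with lattice phonons and with sound. Writing $\Omega\simeq\Omega_0+\hbar k^2/2M_{\rm H}$ at small $k$, we find

$$
\hbar\Omega_0=M_{\rm H}c_*^2,\qquad c_*^2=(1+\eta)c_r^2+Gc_s^2,\qquad T_{\rm B}=\frac{4\pi r_0^2\,\Omega_0}{c_*^2}. \tag{5}
$$

The Talbot time can therefore be predicted from the unmodulated spectrum and the equation of state. For $\Delta=0$, both $M_{\rm H}$ and $T_{\rm B}$ grow as $\sqrt{a_c-a_s}$, which accounts for the trend seen in Ref. [7].

Equations (3) and (4) also explain two numerical findings of Blakie *et al.* [5]. First, the compressibility jump vanishes at the density where $a_c$ is largest, because $\partial\alpha/\partial\bar n=0$ there. Second, one sound speed at the transition equals $(M\bar n\kappa_{\rm SS})^{-1/2}$. This is the gapless root $c_s\sqrt{1-G}$ of Eq. (4) at $\Delta=0$.

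*Higgs mass beyond the quadratic regime*—A Talbot carpet requires $\sigma\equiv c_*/\Omega_0r_0\ll1$, and this condition fails as the gap closes. The mass can still be measured. A packet containing only the modes $0$ and $\pm q$ revives completely at $T_q=2\pi/(\Omega_q-\Omega_0)$ for any dispersion, so the revival times and the carrier frequency give $\Omega_q$.

Consider a commensurate ring, $\Delta=0$, and define $z_q=(\Omega_q^2-\Omega_0^2)/k^2$. Equation (4) is then equivalent to

$$
\Omega_0^2\,c_*^2+(\Omega_q^2-\Omega_0^2)(c_r^2+c_s^2)-k^2c_r^2c_s^2=z_q\Omega_q^2 . \tag{6}
$$

This relation is linear in the three unknowns $c_*^2$, $c_r^2+c_s^2$ and $c_r^2c_s^2$. The four frequencies $\Omega_0,\dots,\Omega_3$ thus determine $M_{\rm H}=\hbar\Omega_0/c_*^2$, with no other input and no expansion in $\sigma$. If $c_r$ and $c_s$ are known, $\Omega_0$ and a single revival time suffice. The latter statement also holds for a known $\Delta\ne0$, since Eq. (4) is linear in $G$.

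*Interacting Higgs particles*—We now return to $\sigma\ll1$ and allow a finite number $N_{\rm H}=\int|\Psi|^2dx$ of Higgs quanta. Up to a uniform frequency shift, their envelope $\Psi$ obeys

$$
i\hbar\,\partial_t\Psi=-\frac{\hbar^2}{2M_{\rm H}}\partial_x^2\Psi+g_{\rm H}|\Psi|^2\Psi, \tag{7}
$$

$$
g_{\rm H}=g_0-\hbar^2\,(\nabla_X\Omega_0)^{\mathsf T}\,\mathsf S^{-1}\,\nabla_X\Omega_0 . \tag{8}
$$

Here $X=(\bar n,Q)$, and $\mathsf S$ is the Hessian of the ground-state energy per length with respect to $X$. The constant $g_0$ is the anharmonicity of the spatially uniform Higgs oscillation.

Equations (7) and (8) hold at any contrast, and each ingredient of Eq. (8) can be computed in one unit cell. Its second term describes phonon exchange. This term is never repulsive, because $\mathsf S$ is positive definite in a stable supersolid. Near the transition both terms can be evaluated:

$$
g_{\rm H}=-\frac{\hbar^2Q^2}{2M\bar n\,(1-f_s)}\;\frac{3-G}{1-G}, \tag{9}
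$$

where $f_s$ is the superfluid fraction. In this regime Higgs particles always attract.

The attraction changes the revival time. Let $N_q$ be the number of quanta in mode $q$, and take $|g_{\rm H}|N_{\rm H}T_{\rm B}\ll2\pi\hbar L$. A packet with populations $N_0$ and $N_1=N_{-1}$ revives at a time $T_1$ given by

$$
\frac1{T_1}=\frac{\Omega_1-\Omega_0}{2\pi}+\frac{g_{\rm H}(N_0-N_1)}{2\pi\hbar L}. \tag{10}
$$

When $1/T_1$ is plotted against $N_0-N_1$, the intercept gives the mass and the slope gives $g_{\rm H}$.

For an order-of-magnitude estimate, we take the $^{162}$Dy ring of Ref. [7], with $Q=2\,\mu{\rm m}^{-1}$ and $N=1.5\times10^5$, and assume $1-f_s=0.1$ and $G\ll1$. Then $g_{\rm H}/2\pi\hbar L\approx-0.025$ Hz, compared with the reported $1/T_{\rm B}\approx1.5$ Hz. About ten quanta already change the revival time by more than ten percent.

For a general packet, the revival peak moves from $T_{\rm B}$ to

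$$
T=T_{\rm B}+\frac{1}{{\rm Var}(q^2)}\left[\frac{\pi B}{\Omega_0}{\rm Cov}(q^2,q^4)+\frac{g_{\rm H}T_{\rm B}^2}{2\pi\hbar L}{\rm Cov}(q^2,N_q)\right], \tag{11}
$$

provided that the extra phases accumulated over $T_{\rm B}$ are small. The moments are taken with weights $N_q/N_{\rm H}$. The number $B$ measures the quartic part of the dispersion, and near the transition

$$
B=1-\frac{4}{c_*^4}\left[Gc_s^2(c_s^2-c_*^2)+\eta c_r^2(c_r^2-c_*^2)\right]. \tag{12}
$$

For a Gaussian envelope $e^{-\theta^2/\theta_0^2}$, the first correction in Eq. (11) equals $3B/\theta_0^2$ Higgs periods, however large the ring. At $\theta_0=0.5$ this is $12B$ periods, whereas the timing uncertainty quoted in Ref. [7] is of the order of one period.

Both corrections can be removed. The interaction term vanishes when all occupied modes are equally populated. At $\Delta=0$, the equation $B=0$ has a solution with $0<G<1$ exactly when $c_s/c_r\ge(1+\sqrt5)/2$, and $G$ can be tuned through the density.

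*Stability of the carpet*—A Higgs oscillation can parametrically amplify pairs of phonons at frequency $\Omega_0/2$ [15]. The growth rate can exceed the Talbot frequency by a factor of order $1/\sigma$, so this process must be avoided.

Let the modulation amplitude oscillate as $1+Fe^{-i\Omega_0t}+{\rm c.c.}$, where $F\propto\Psi$, and take $\Delta=0$ near the transition. At leading order, no pair of lattice phonons grows if

$$
\mathcal A\equiv\frac{\Omega_0}{c_r}\int_0^L|F|\,dx\;<\;\pi\,{\rm dist}\!\left(\frac{\Omega_0r_0}{c_r},\mathbb Z\right). \tag{13}
$$

This condition holds for any packet shape, and narrow packets attain the threshold. A condition of the same form controls the sound channel, which closes as $G\to0$.

Integer values of $\Omega_0r_0/c_r$ are therefore resonant, and half-integer values are optimal. At a half-integer value and $G=0$, Eq. (13) holds throughout the evolution if $|g_{\rm H}|N_{\rm H}T_{\rm B}/2\pi\hbar L<3/8$. The shift in Eq. (10) can thus be measured inside the stable range.

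Equation (7) also has bright solitons, but they need not survive. In a long tube, a soliton of width $\ell$ emits lattice phonons with the amplitude growth rate

$$
\frac{c_r}{\ell}\left[\frac{c_*}{c_r}\sqrt{\frac{1-G}{3-G}}-\frac12\right] \tag{14}
$$

whenever this expression is positive. It is positive for all $G\le1/3$.

*Summary*—We have extended the Talbot measurement of the Higgs mass to non-quadratic dispersion and to interacting quasiparticles. Near the transition, the mass, the coupling and the decay threshold all follow in closed form.

These closed forms have relative corrections of order $\epsilon$. They are controlled close to the transition, where the method of Ref. [7] fails, and are only estimates at contrasts near $0.5$. Equations (7), (8), (10) and (11) do not require a small contrast. We have not tested the formulas against eGPE simulations. Thermal fluctuations, and quantum fluctuations beyond the Lee–Huang–Yang term, are not included.

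---

## Supplementary Material

### Reduction of the eGPE

We write $\psi=\sqrt n\,e^{i\Phi/\hbar}$ with single-valued $\Phi$. The eGPE follows from the Lagrangian

$$
\langle\partial_tn,\Phi\rangle-\tfrac12\langle\Phi,K\Phi\rangle-E[n],\qquad K=-\frac1M\nabla\cdot(n\nabla),
$$

where $E[n]$ is the eGPE energy of the real wave function $\sqrt n$. Varying $\Phi$ gives $\partial_tn=K\Phi$. Eliminating $\Phi$ leaves the exact Lagrangian

$$
\tfrac12\langle\partial_tn,K^{-1}\partial_tn\rangle-E[n]. \tag{S1}
$$

Small oscillations obey $\partial_t^2\delta n=-KH\delta n$, where $H$ is the Hessian of $E$.

Around the unmodulated state $n_u$, the operators split into blocks $K_k$ and $H_k$ that act on the cross section. In this section, brackets of such blocks are taken per unit length. We assume that the only soft modes are those of Eq. (1), and introduce two profiles:

- $\chi$ is the real roton eigenfunction of $K_QH_Q$, normalized by $\langle\chi,K_Q^{-1}\chi\rangle=1$.
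- $\chi_0=\partial n_u/\partial\bar n$ has unit integral. Differentiating the stationary eGPE shows that $H_0\chi_0=\mu'\equiv\partial\mu/\partial\bar n$ is constant.

We expand the density as

$$
n=n_u+\left(A\chi e^{iQx}+n_2e^{2iQx}+{\rm c.c.}\right)+\nu\chi_0+n_\perp+\dots,
$$

where $n_\perp$ integrates to zero over the cross section. Each Fourier component of $A$ is understood to multiply the eigenfunction at its own wave number. The orders of magnitude are

$$
A,\ \Delta,\ 1/r_0,\ \partial_x,\ \partial_t=O(\epsilon),\qquad \alpha,\ \nu,\ n_2,\ n_\perp=O(\epsilon^2).
$$

Terms with a net factor $e^{ijQx}$, $j\neq0$, integrate to zero for slow envelopes. Four groups of terms remain at order $\epsilon^4$.

(i) The terms quadratic in $A$ are $|\partial_tA|^2-A^*\omega_u^2(Q-i\partial_x)A$. With Eq. (1), they give the first three terms of Eq. (2).

(ii) At long wavelength, $\langle\chi_0,K_k^{-1}\chi_0\rangle=M/\bar nk^2+O(1)$, and the energy is $\mu'\nu^2/2$. Setting $\nu=-\sqrt{\bar n/M}\,\partial_xw$ and $c_s^2=\bar n\mu'/M$ gives the sound terms. The field $w$ is periodic because $N$ is fixed.

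(iii) The term $\nu\chi_0$ moves $n_u$ along the family of unmodulated states. Its cubic vertex therefore replaces $\alpha$ by $\alpha+\nu\,\partial\alpha/\partial\bar n$, which gives the coupling $\lambda$.

(iv) The fields $n_2$ and $n_\perp$ have kinetic energy $O(\epsilon^6)$, so they minimize $E$ instantaneously. There is no term bilinear in $\nu$ and $n_\perp$, because $H_0\chi_0$ is constant. Let $E_3$ and $E_4$ be the third and fourth variations of $E$, and set $\chi_\pm=\chi e^{\pm iQx}$. Define $J_0$ and $J_2$ by

$$
\langle J_0,y\rangle=E_3[\chi_+,\chi_-,y],\qquad \langle J_2,y\rangle=\tfrac12E_3[\chi_-,\chi_-,ye^{2iQx}].
$$

Minimizing over $n_2$ and $n_\perp$ gives

$$
u=\tfrac14E_4[\chi_+,\chi_+,\chi_-,\chi_-]-\langle J_2,H_{2Q}^{-1}J_2\rangle-\tfrac12\langle J_0,H_\perp^{-1}J_0\rangle ,
$$

where $H_\perp$ is $H_0$ restricted to profiles of zero integral.

All other terms are of higher order:

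- The density dependence of $K$ contributes $-\int\delta n\,(\nabla\Phi)^2/2M=O(\epsilon^5)$, since $\nabla\Phi=O(\epsilon^2)$.
- An extra gradient in any vertex also gives $O(\epsilon^5)$.
- The omitted modes are driven at order $\epsilon^3$ and contribute $O(\epsilon^6)$.
- The dipolar tail changes $c_s^2$ by $O(\epsilon^2\ln\epsilon)$.

This establishes Eq. (2).

### Ground state and dispersion

Set $A=\rho e^{i\vartheta}/\sqrt2$ and $\tilde\alpha=\alpha-c_r^2\Delta^2$. The ground state has $\rho_0^2=\tilde\alpha/u$ and condensation energy $-\tilde\alpha^2/4u$ per length. Two derivatives with respect to $\bar n$ at $\Delta=0$ give

$$
\left.\frac{\partial\mu}{\partial\bar n}\right|_{\rm SS}=\mu'-\frac{(\partial\alpha/\partial\bar n)^2}{2u}=\mu'(1-G).
$$

Since $\kappa^{-1}=\bar n^2\partial\mu/\partial\bar n$, this is Eq. (3).

A lattice sliding at speed $v$ has $\vartheta=-Qvt$ and kinetic energy $\rho_0^2Q^2v^2/2$ per length. By the definition of $f_s$, this energy equals $M\bar n(1-f_s)v^2/2$. Hence

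$$
\rho_0^2=M\bar n(1-f_s)/Q^2. \tag{S2}
$$

With $h=\rho-\rho_0$, $p=\rho_0\vartheta$ and $\Omega_0^2=2\tilde\alpha$, the linearized equations are

$$
\begin{aligned}
(\partial_t^2-c_r^2\partial_x^2+\Omega_0^2)h&=-2c_r^2\Delta\,\partial_xp+\lambda\rho_0\,\partial_xw,\\
(\partial_t^2-c_r^2\partial_x^2)p&=2c_r^2\Delta\,\partial_xh,\\
(\partial_t^2-c_s^2\partial_x^2)w&=-\lambda\rho_0\,\partial_xh .
\end{aligned}
$$

We insert plane waves and use $(\lambda\rho_0)^2=Gc_s^2\Omega_0^2$ and $(2c_r^2\Delta)^2=\eta c_r^2\Omega_0^2$. Eliminating $p$ and $w$ gives Eq. (4).

Iterating Eq. (4) from $\Omega=\Omega_0$ gives

$$
\Omega^2=\Omega_0^2+c_*^2k^2+\frac{(1-B)c_*^4k^4}{4\Omega_0^2}+O(k^6),
$$

with $B$ as in Eq. (12). Taking the square root and writing $\omega_{\rm B}=c_*^2/2\Omega_0r_0^2=2\pi/T_{\rm B}$, we obtain

$$
\Omega_q=\Omega_0+\omega_{\rm B}q^2-\frac{B\omega_{\rm B}^2}{2\Omega_0}q^4+\dots \tag{S3}
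$$

This gives Eq. (5). At arbitrary contrast, Eq. (S3) serves as the definition of $\omega_{\rm B}$ and $B$.

For $\Delta=0$ and $y=Gc_s^2$, the condition $B=0$ reads

$$
5y^2-(4c_s^2-6c_r^2)y+c_r^4=0 .
$$

It has positive roots exactly when $c_s^2/c_r^2\ge(3+\sqrt5)/2$. The smaller root is at most $c_r^2/\sqrt5$, so it satisfies $G<1$.

Also for $\Delta=0$, clearing the denominator in Eq. (4) gives

$$
\Omega_0^2(z_q-c_*^2)+k^2(z_q-c_r^2)(z_q-c_s^2)=0,
$$

which rearranges to Eq. (6). The linear system for $q=1,2,3$ is singular only if the three points $(k^2,\Omega_q^2)$ are collinear. These points lie on a conic, so in that case the conic contains a straight line. The Higgs branch is then $\Omega^2=\Omega_0^2+c_*^2k^2$, and $c_*^2=z_q$. The mass is therefore determined in every case.

### Interaction between Higgs particles

This derivation does not assume a small contrast. We assume that the $q=0$ Higgs mode is nondegenerate, and that no other $q=0$ mode lies at a low multiple of $\Omega_0$.

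A periodic state that carries a uniform Higgs oscillation with $n_{\rm H}$ quanta per length has the energy density

$$
e=e_0(X)+\hbar\Omega_0(X)\,n_{\rm H}+\tfrac12g_0n_{\rm H}^2+O(n_{\rm H}^3).
$$

Its frequency is $\partial e/\partial(\hbar n_{\rm H})$, so $g_0n_{\rm H}/\hbar$ is the nonlinear frequency shift at fixed $X$.

We now let this state vary slowly in space and use the averaged Lagrangian [16]. In the frame rotating at $\Omega_0$, the orders of magnitude are

$$
\Psi,\ \partial_x=O(\sigma),\qquad \partial_t,\ \delta X=O(\sigma^2).
$$

Both components of $X$ are conserved densities, so $\int\delta X\,dx=0$. Their continuity equations make the flow and lattice velocities $O(\sigma^3)$. The corresponding kinetic energy, and its coupling to the Higgs current, are thus $O(\sigma^6)$. Reflection symmetry excludes terms with a single gradient. To order $\sigma^4$, what remains is

$$
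i\hbar\Psi^*\partial_t\Psi-\frac{\hbar^2|\partial_x\Psi|^2}{2M_{\rm H}}-\frac{g_0}2|\Psi|^4-\hbar|\Psi|^2\,\nabla_X\Omega_0\cdot\delta X-\frac12\delta X^{\mathsf T}\mathsf S\,\delta X .
$$

Varying $\delta X$ at zero mean gives

$$
\delta X=-\hbar\,\mathsf S^{-1}\nabla_X\Omega_0\left(|\Psi|^2-N_{\rm H}/L\right).
$$

Substitution yields Eqs. (7) and (8), and the term in $N_{\rm H}/L$ only shifts the overall frequency. A sudden preparation also launches free sound of amplitude $O(\sigma^2)$. This sound oscillates at frequencies of order $\sigma\Omega_0\gg\omega_{\rm B}$ and averages out at leading order.

Near the transition we may set $\Delta=0$, because $\eta\le\sigma^2$. We take $A$ real and write $\rho=\rho_0(1+f)$ and $s=\lambda\,\partial_xw/\Omega_0^2$. Equation (2) gives

$$
\begin{aligned}
(\partial_t^2-c_r^2\partial_x^2)f&=-\Omega_0^2\left[f+\tfrac32f^2+\tfrac12f^3-(1+f)s\right],\\
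(\partial_t^2-c_s^2\partial_x^2)s&=-Gc_s^2\,\partial_x^2\left(f+\tfrac12f^2\right).
\end{aligned}
$$

We expand $f=f_0+(Fe^{-i\Omega_0t}+f_2e^{-2i\Omega_0t}+{\rm c.c.})$, and similarly $s$. Balancing the harmonics gives

$$
f_2=\frac{F^2}2,\qquad f_0=s_0-3|F|^2,\qquad s_0=-\frac{2G}{1-G}\left(|F|^2-\overline{|F|^2}\right),\qquad s_1=\frac{Gc_s^2}{\Omega_0^2}\partial_x^2F,
$$

where the bar denotes the ring average. The first harmonic of $f$ then obeys

$$
2i\Omega_0\partial_tF+c_*^2\partial_x^2F+\Omega_0^2\left(6|F|^2-2s_0\right)F=0. \tag{S4}
$$

The energy density of the oscillation is $2\Omega_0^2\rho_0^2|F|^2=\hbar\Omega_0|\Psi|^2$. Equation (S4) is therefore Eq. (7) with

$$
g_{\rm H}=-\frac{\hbar^2}{2\rho_0^2}\left(3+\frac{2G}{1-G}\right).
$$

Together with Eq. (S2), this is Eq. (9).

Equation (8) provides an independent check. The uniform oscillation gives $g_0=-3\hbar^2/2\rho_0^2$. With $\partial\Omega_0/\partial\bar n=(\partial\alpha/\partial\bar n)/\Omega_0$ and $\mathsf S_{\bar n\bar n}=\mu'(1-G)$, the exchange term is $-\hbar^2G/[\rho_0^2(1-G)]$. Their sum agrees with the result above.

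### Revival times

Expand $\Psi=L^{-1/2}\sum_q\Psi_qe^{iq\theta}$. In the interaction picture, the term $\Psi_{q_1}\Psi_{q_2}^*\Psi_{q_3}$ drives the mode $q=q_1-q_2+q_3$ and oscillates at $2\omega_{\rm B}(q-q_1)(q-q_3)$. First-order averaging retains only the terms with $q_1=q$ or $q_3=q$. The populations $N_q$ are then constant, and the mode frequencies are

$$
\omega_q=\Omega_q+\frac{g_{\rm H}}{\hbar L}(2N_{\rm H}-N_q)+{\rm const}.
$$

The difference $\omega_1-\omega_0$ gives Eq. (10).

The envelope of the density autocorrelation is proportional to $|\sum_qN_qe^{-i\omega_qt}|$. At $t=T_{\rm B}+\tau$, the phases are $\omega_{\rm B}q^2\tau+T_{\rm B}\delta\omega_q$, up to a constant and multiples of $2\pi$. Here

$$
\delta\omega_q=-\frac{B\omega_{\rm B}^2}{2\Omega_0}q^4-\frac{g_{\rm H}N_q}{\hbar L}.
$$

For small phases, the normalized envelope equals one minus half their variance. It is largest at

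$$
\tau=-\frac{T_{\rm B}\,{\rm Cov}(q^2,\delta\omega_q)}{\omega_{\rm B}{\rm Var}(q^2)},
$$

which is Eq. (11). For $N_q\propto e^{-q^2\theta_0^2/2}$ with $\theta_0\ll\pi$, Gaussian moments give ${\rm Cov}(q^2,q^4)/{\rm Var}(q^2)=6/\theta_0^2$.

The required packets can be prepared without sound at linear order, by the standard biorthogonality of Bogoliubov modes. A short pulse of potential $V$ and duration $t_p$ leaves $\delta n=0$ and $\partial_t\delta n=-t_pKV$. We choose $V$ to solve $KV=\sum_qc_q\,\delta n_q^{\rm H}$, where $\delta n_q^{\rm H}$ are the Higgs density modes. Then

$$
\delta n(t)=-t_p\sum_qc_q\,\delta n^{\rm H}_q\,\frac{\sin\Omega_qt}{\Omega_q},
$$

which contains Higgs modes only.

### Threshold for phonon emission

At $\Delta=0$, the symmetry $A\to A^*$ of Eq. (2) forbids the emission of one phonon of each kind. Two decay channels remain. In each, the Higgs field $f$ shifts the squared phonon frequency by $\gamma\Omega_0f$, up to a sign. We denote by $k_0$ the wave number at which the phonon frequency is $\Omega_0/2$, and by $v$ the group velocity there.

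*Lattice phonons.* The field $p=\sqrt2\,{\rm Im}A$ obeys $(\partial_t^2-c_r^2\partial_x^2)p=-\Omega_0^2fp$. Hence $\gamma=\Omega_0$, $v=c_r$ and $k_0=\Omega_0/2c_r$.

*Sound.* The dynamical matrix of $(h,w)$ has diagonal entries $\Omega_0^2(1+3f)+c_r^2k^2$ and $c_s^2k^2$. Its off-diagonal entries have modulus $|\lambda\rho_0k|(1+f)$. First-order perturbation theory in $f$ gives

$$
\gamma=Z\,\Omega_0\left|\tfrac32-2c_r^2k_0^2/\Omega_0^2\right|,
$$

where $Z$ is the weight of $h$ in the normalized lower mode. This weight vanishes at $G=0$.

In either channel, we write the phonon field as

$$
\left(a\,e^{ik_0x}+b^*e^{-ik_0x}\right)e^{-i\Omega_0t/2}+{\rm c.c.}
$$

For $F=O(\sigma)$, the resonant terms give

$$
(\partial_t+v\partial_x)a=-i\gamma Fb,\qquad(\partial_t-v\partial_x)b=i\gamma F^*a .
$$

The pump $F$ changes by a relative amount $O(\sigma)$ during one round trip, so we hold it fixed. Solutions proportional to $e^{-i\zeta vt}$ then obey the Zakharov–Shabat system

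$$
\partial_x\binom ab=i\begin{pmatrix}\zeta&-\gamma F/v\\-\gamma F^*/v&-\zeta\end{pmatrix}\binom ab . \tag{S5}
$$

Its role in parametric instabilities, and the threshold $\pi/2$ for the pump area on an infinite line, are known [17]. Here we need the threshold on a ring.

Periodicity of the phonon field requires that $(a,b)$ be multiplied by $e^{-ik_0L}$ over one turn. The transfer matrix $\mathsf M(\zeta)$ has unit determinant, so the eigenvalues solve

$$
D(\zeta)\equiv\tfrac12{\rm tr}\,\mathsf M(\zeta)=\cos k_0L .
$$

Define $\mathcal A=(\gamma/v)\int_0^L|F|\,dx$ and $d={\rm dist}(k_0L,\pi\mathbb Z)$. We show that *all eigenvalues are real if $\mathcal A<d$*.

For real $\zeta$, write $\mathsf M=e^{i\zeta L\sigma_z}U$, where $\sigma_z={\rm diag}(1,-1)$. As $x$ runs from $0$ to $L$, the matrix $U$ starts at the identity and moves on the unit sphere $SU(2)$ with speed $\gamma|F|/v$. Its final distance from the identity is at most $\mathcal A$. Hence

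$$
\tfrac12{\rm tr}\,U\ge\cos\mathcal A>\cos d=|\cos k_0L| .
$$

At $\zeta=m\pi/L$ with integer $m$, we have $D=(-1)^m\tfrac12{\rm tr}\,U$. The function $D-\cos k_0L$ therefore changes sign between consecutive points of this kind. It has at least $2m$ real zeros in $|\zeta|<m\pi/L$.

It remains to count all zeros. The Dyson series and the Riemann–Lebesgue lemma give $D=\cos\zeta L+o(e^{L|{\rm Im}\zeta|})$ for large $|\zeta|$. Consider the square $|{\rm Re}\,\zeta|,|{\rm Im}\,\zeta|\le m\pi/L$. On its boundary, $|\cos\zeta L-\cos k_0L|$ exceeds a fixed positive multiple of $e^{L|{\rm Im}\zeta|}$, because $|\cos k_0L|<1$. By Rouché's theorem, the square contains exactly $2m$ zeros for large $m$. These are the real zeros already found, which proves the claim. For lattice phonons $k_0L=\pi\Omega_0r_0/c_r$, and Eq. (13) follows.

The bound is sharp for $d<\pi/2$. In the limit of a narrow pump of constant phase, $D=\cos\mathcal A\cos\zeta L$, and complex roots appear as soon as $\mathcal A$ exceeds $d$. Resonances of higher order in $\epsilon$ or $\sigma$ are not covered by this argument.

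The Cauchy–Schwarz inequality gives $\int|F|\,dx\le L(\overline{|F|^2})^{1/2}$, and the right side is conserved by Eq. (S4). Equation (13) thus holds at all times if

$$
\frac{|g_{\rm H}|N_{\rm H}}{\hbar\omega_{\rm B}L}<\frac{3-G}{2(1-G)}\,\frac{c_r^2}{c_*^2}\,{\rm dist}^2\!\left(\frac{\Omega_0r_0}{c_r},\mathbb Z\right).
$$

The right side equals $3/8$ at $G=0$ and half-integer $\Omega_0r_0/c_r$.

Finally, the soliton of Eq. (S4) on an infinite line is

$$
|F|=\frac{c_*}{\Omega_0\ell}\sqrt{\frac{1-G}{3-G}}\;{\rm sech}\frac x\ell .
$$

Its area in the lattice channel is $\mathcal A=\pi(c_*/c_r)\sqrt{(1-G)/(3-G)}$, independent of $\ell$. For a sech potential with area $\mathcal A>\pi/2$, the leading eigenvalue of Eq. (S5) is $\zeta=i(\mathcal A/\pi-\tfrac12)/\ell$ [18]. The growth rate $c_r\,{\rm Im}\,\zeta$ is Eq. (14). For $G\le1/3$ we have $(1-G)/(3-G)\ge1/4$ and $c_*\ge c_r$. At least one of these inequalities is strict, so the rate is positive.
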